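\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,square]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Gc}{\Gamma_{\mathrm{cr}}}
\newcommand{\Res}{\mathcal{R}}

\begin{document}

\title{\normalsize{RADIAL PULSATIONS OF NEUTRON STARS: MODEL-INDEPENDENT \\
BOUNDS ON THE CRITICAL ADIABATIC INDEX \\
AND THE FUNDAMENTAL FREQUENCY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computations of relativistic polytropes show that the fundamental radial frequency is sensitive to the meanings given to ``density'' and ``adiabatic index''. We derive bounds that hold for each of these meanings and for any equation of state. For every static perfect-fluid star with nonincreasing density, mass $M$, radius $R$, and central redshift $z_c$, we prove in full general relativity that the critical adiabatic index obeys
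\[
\frac43+\frac{19}{21}\frac MR<\Gc\le\frac43+\min\left\{\frac{38}{63}z_c+\frac13z_c^2,\ \frac43z_c\right\}.
\]
The constants $19/21$ and $38/63$ are best possible. We deduce explicit bounds on the fundamental frequency, and on the shift of every mode of a polytrope when a constant adiabatic index is replaced by a variable one. We also disprove a conjectured lower bound on $\Gc$ in terms of the central ratio of pressure to density.
\end{abstract}

\section{Introduction}
A Newtonian star with constant adiabatic index $\Gamma$ is radially stable exactly when $\Gamma>4/3$. In general relativity the threshold $\Gc$ depends on the whole structure of the star. Chandrasekhar \citep{CH64} found $\Gc\simeq4/3+(19/21)M/R$ for a homogeneous sphere, to first order in $M/R$. For particular ``equations of state'' (EOS, EOSs), thresholds and frequencies have been obtained numerically (see e.g. \citep{BL73,KR01,HPS20}).

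Geroyannis and Kleftogiannis \citep{GK14} computed three radial modes for four interpretations of the polytropic model. On their grid of models the overtones agree to about $10\%$ or better, whereas the fundamental frequency depends strongly on the interpretation. They attribute this to the different distances of the models from the onset of instability. The question then arises of what can be said about this onset without choosing a model.

The closest earlier work is of two kinds. On the one hand, Moustakidis \citep{M17} evaluated $\Gc$ with trial functions for four exact solutions, and conjectured that the homogeneous sphere has the least $\Gc$ at a given central ratio of pressure to density. Chandrasekhar's approximation is also often applied to stars that are neither homogeneous nor weakly relativistic (see e.g. \citep{S26}). On the other hand, there are proofs, for a fixed EOS of a suitable class, of instability at sufficiently large central redshift \citep{HLR21}, of the turning point principle, and of stability at sufficiently small central redshift \citep{HL21,HX26}. These do not supply an explicit stable range valid for all EOSs.

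In this study we show that Chandrasekhar's expression is a strict lower bound on $\Gc$ for every star with nonincreasing density, however strong its field. We complement it with an upper bound in terms of the central redshift, which is an explicit sufficient condition for stability. To our knowledge, both inequalities are new. They are proved in Sec.~\ref{treat}, and collected and applied to the models of \citep{GK14} in Sec.~\ref{res}. No numerical integration is used.

\section{Theoretical Background}
We set $G=c=1$. A prime denotes $d/dr$, and a dot denotes $r\,d/dr$.

\subsection{The polytropic models}
\label{models}
Let $P$ be the pressure, $E$ the mass-energy density, $\rho$ the rest-mass density, and $\Gamma_n=1+1/n$. The models of \citep{GK14} (Sec.~4) are as follows.
\begin{enumerate}
\item Models I and III have $P=KE^{\Gamma_n}$ \citep{T64}. Models II and IV have $P=K\rho^{\Gamma_n}$ and $E=\rho+nP$ \citep{T65}.
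\item Models I and II pulsate with $\Gamma=[(E+P)/P]\,dP/dE$. Models III and IV pulsate with $\Gamma=\Gamma_n$.
\end{enumerate}
No EOS is assumed until Sec.~\ref{four}.

\subsection{The nonrotating model}
We write the metric as $-N^2dt^2+b^{-2}dr^2+r^2d\Omega^2$, with $b=(1-2m/r)^{1/2}$. The equilibrium equations are
\be\label{ov}
m'=4\pi r^2E,\qquad \frac{N'}N=\frac{m+4\pi r^3P}{r^2b^2}=-\frac{P'}{E+P},
\ee
with $m(0)=0$, $P(R)=0$, and $N(R)=b(R)$. By a ``star'' we mean a solution with $R<\infty$ and $b>0$ on $[0,R]$, for which $E$ and $P$ are bounded and positive on $[0,R)$, and $E$ is nonincreasing. Density jumps are allowed, also at the surface, and differential relations are understood almost everywhere. The subscript $c$ refers to the center. We put $M=m(R)$, and $z_c=1/N_c-1$ is the central redshift measured at infinity.

We use the dimensionless variables
\begin{gather*}
x=\frac mr,\qquad a=\frac{x}{b^2},\qquad p=\frac{4\pi r^3P}{m},\qquad f=\frac{4\pi r^3E}{m},\\
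g=a(1+p),\qquad \mu=a(f+p),\qquad V=4+2p+a(1+p)^2,\\
\theta=\frac bN,\qquad q=\theta-1,\qquad \sigma=\frac{1+z_c}{\theta}-1 .
\end{gather*}
Since $E$ is nonincreasing, so is $m/r^3$, and $0\le f\le3$. Note that $z_c=q+\theta\sigma$. Eqs.~\eqref{ov} give
\begin{gather}
\dot N=gN,\qquad \dot b=(g-\mu)b,\qquad \dot\theta=-\mu\theta,\qquad \dot\sigma=\mu(1+\sigma),\label{d1}\\
\dot a=a(1+2a)(f-1),\qquad \dot p=(3-f)p-\mu(1+p).\label{d2}
\end{gather}
The following estimates rest on the classical argument of Buchdahl \citep{B59}.

\begin{lemma}\label{buch}
For $0<r\le R$ we have $p\le q$, $\,b>1/3$, $\,g<(1+b)/b<4$, and
\begin{gather}
1-\frac{N_c}{N}\ge\frac{gb}{1+b}=\frac{(1+p)(1-b)}{2b},\label{b1}\\
\sigma\ge\sigma_0:=\frac{a(3+p)}{2-ap}\ge\frac32a,\label{b2}\\
NV\le2+2b.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The function $(1+p)/\theta$ has dot derivative $(3-f)p/\theta\ge0$ and equals $1$ at $R$. Hence $p\le q$.

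The function $D=bN'/r=(m/r^3)(1+p)/\theta$ obeys $\dot D/D=-(3-f)/(1+p)\le0$. Since $m/r^3$ is nonincreasing as well,
\[
N-N_c=\int_0^r\frac{D(t)\,t\,dt}{b(t)}\ge D(r)\int_0^r\frac{t\,dt}{\sqrt{1-2x(r)t^2/r^2}}=\frac{Ngb}{1+b}.
\]
This is Eq.~\eqref{b1}. Its left side is less than $1$, which gives the bounds on $b$ and $g$.

We have $2a/(2+3a)=2(1-b^2)/(3+b^2)\le1-b$. Thus Eq.~\eqref{b1} yields
\[
0<\frac1{1+\sigma}=\frac{bN_c}{N}\le1-\frac{(3+p)(1-b)}2\le\frac{2-ap}{2+3a},
\]
which proves Eq.~\eqref{b2}.

Finally, $1+p$ lies between the roots $2b/(1\pm b)$ of the polynomial $at^2-2t/b+2$, so that $g+2/(1+p)\le2/b$. As $N(1+p)\le b$, we get $NV\le b\,[2+g+2/(1+p)]\le2b+2$.
\end{proof}

\subsection{Equations governing the radial pulsations}
The pulsation equation \citep{CH64} reads $(\Gamma\mathcal P_1\zeta')'+(\mathcal Q+\omega^2\mathcal W)\zeta=0$, with $\zeta=O(r^3)$ at the center and $\Gamma P\zeta'=0$ at the surface. In our variables the coefficients are (cf. \citep{KR01}, Eqs.~(14)--(17))
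\be\label{coef}
\mathcal P_1=\frac{N^3P}{br^2},\qquad \mathcal Q=\frac{N^3(E+P)\,aV}{br^4},\qquad \mathcal W=\frac{N(E+P)}{b^3r^2}.
\ee
Define
\[
A=\int_0^R\mathcal P_1\zeta'^2dr,\qquad B=\int_0^R\mathcal Q\,\zeta^2dr,\qquad J=\int_0^R\mathcal W\zeta^2dr,
\]
for nonzero, locally absolutely continuous $\zeta$ on $[0,R)$ with $\zeta(0)=0$ and $A,J<\infty$. The eigenvalues $\omega_0^2,\omega_1^2,\dots$ are the successive min-max values of
\be\label{ray}
\frac1J\left(\int_0^R\Gamma\,\mathcal P_1\zeta'^2dr-B\right).
\ee
Since $\mathcal Q/\mathcal W=N^2Vm/r^3$, the inequalities $V\ge4$ and \eqref{b3} give
\be\label{BJ}
\Omega^2\le\frac BJ\le\frac{16\pi}3E_c,\qquad \Omega^2:=\frac{4M}{(1+z_c)^2R^3}.
\ee

\subsection{The critical adiabatic index}
The constant index at which a given star is marginally stable is
\be\label{gc}
\Gc=\sup_\zeta\frac BA .
\ee
It depends only on the equilibrium. By Eqs.~\eqref{ray} and \eqref{BJ}, a star with a variable index is stable if $\inf\Gamma>\Gc$, and unstable if $\sup\Gamma<\Gc$.

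\section{The Analytical Treatment}
\label{treat}
We proceed in three steps. First, we prove an integral inequality for mass profiles. Second, we combine it with a trial function to bound $\Gc$ from below. Third, we bound $\Gc$ from above by solving a Riccati inequality.

\subsection{An inequality for the mass profile}
In this subsection and the next we choose the unit of length so that $R=1$.

\begin{lemma}\label{prof}
Let $X=m/(Mr)$ and $\gamma_X=\frac12r^2+2r^2\int_r^1X(t)^2t^{-3}dt$. Then
\be\label{profineq}
\int_0^1\left(4X\gamma_X-\tfrac{19}{14}X^2\right)dr\ge\tfrac5{14}.
\ee
\end{lemma}

\begin{proof}
The ratio $X/r^2$ is nonincreasing and equals $1$ at $r=1$. Hence $v=X-r^2\ge0$ and $\int_0^tXr^2dr\ge t^3X(t)/5$. Write
\[
\gamma_X=\tfrac32r^2-r^4+2r^2\int_r^1\left(X^2-t^4\right)t^{-3}dt
\]
and interchange the integrations. The left side of Eq.~\eqref{profineq} is then at least
\[
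\int_0^1\left[X(6r^2-4r^4)+\tfrac85X(X^2-r^4)-\tfrac{19}{14}X^2\right]dr=\tfrac5{14}+\int_0^1\varphi(r,v)\,dr,
\]
where
\[
\varphi(r,v)=r^2\left(\tfrac{23}7-\tfrac45r^2\right)v+\tfrac{24}5r^2v^2+\psi(v),\qquad \psi(v)=\tfrac85v^3-\tfrac{19}{14}v^2 .
\]
We must show that $\int\varphi\,dr\ge0$, although $\varphi$ can be negative near the center.

Let $r_1^2=7/100$. For $v\ge0$, the derivative $\partial_v\varphi$ increases with $r\in[0,1]$, and at $r_1$ it is at least $0.226-2.05v+4.8v^2>0$. So $\varphi$ increases with $v$ when $r\ge r_1$. Next, let $\psi_*(v)=\psi(\min\{v,v_0\})$, where $v_0=95/168$ is the minimum point of $\psi$ on $v\ge0$. Then $\psi_*$ is nonpositive and nonincreasing, and $\psi_*\le\psi$.

Because $E$ is nonincreasing, $rv=m/M-r^3$ is a concave function of $r^3$. It vanishes at $r=1$, so $rv/(1-r^3)$ is nondecreasing. Let $\varepsilon\ge0$ be the value of this ratio at $r_1$. For $r\le r_1$ we have $v\le\varepsilon/r$, and therefore $\varphi\ge\psi_*(\varepsilon/r)$. For $r\ge r_1$ we have $v\ge\varepsilon(1-r^3)/r$, and therefore
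\[
\varphi\ge\varepsilon\,r(1-r^3)\left(\tfrac{23}7-\tfrac45r^2\right)+\psi_*(\varepsilon/r).
\]
Now
\begin{gather*}
\int_{r_1}^1r(1-r^3)\left(\tfrac{23}7-\tfrac45r^2\right)dr\ge\tfrac9{10}-\tfrac{23}{14}r_1^2=0.785,\\
\int_0^\infty\psi_*(\varepsilon/r)\,dr=\varepsilon\int_0^\infty\frac{\psi_*(v)}{v^2}\,dv=-\tfrac{19}{14}v_0\,\varepsilon\ge-0.768\,\varepsilon .
\end{gather*}
Thus $\int_0^1\varphi\,dr\ge0$.
\end{proof}

\subsection{Bounding the critical index from below}

\begin{proposition}\label{low}
For $\zeta=r^3N^{-3/2}$ and $\Gamma=\frac43+\frac{19}{21}M/R$ we have $B>\Gamma A$.
\end{proposition}

Trial functions of the form $r^3$ times a power of $N$ go back to \citep{CH64}. The power chosen here removes $N$ from both $A$ and $B$.

\begin{proof}
Put $C=M/R<4/9$ and $\kappa=\frac{19}{14}C<1$, so that $9\Gamma=12+6\kappa$. Let
\[
u=\frac1b-1,\qquad Y=\frac{4\pi r^2P}{b},\qquad \gamma=(1+g)b-1=Y+\tfrac12bu^2 .
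\]
Then $a=u+u^2/2$, $\,g=u+\gamma/b$, and $bg-Y=ab$. From $x=ub(1+b)/2$ we get $b^3u^2\le x^2\le bu^2$, and hence
\be\label{xu}
0\le bu^2-x^2\le2x\,bu^2\le2bu^3\le bu^3+2u\gamma .
\ee

\emph{(i) An exact identity.} Eqs.~\eqref{d1} and \eqref{d2} give
\[
\dot\gamma=2Y-bg^2,\qquad \ddot\gamma=2(1-g)\dot\gamma-(\mu-g)\,abV,
\]
while $abV=bg^2+4bg-2Y$. An integration by parts yields
\begin{align*}
4\pi A&=\int_0^19Y(1-g/2)^2dr,\\
4\pi B&=\int_0^1\mu\,abV\,dr=-\dot\gamma(1)+\int_0^1\left[6Y(1-g)+bg^2(1+3g)\right]dr,\\
0&=-\gamma(1)+\int_0^1\left[3Y-bg^2+\tfrac12bu^2\right]dr .
\end{align*}
The last line expresses $(r\gamma)'=\gamma+\dot\gamma$. Adding it, multiplied by $2+2\kappa$, to $4\pi(B-\Gamma A)$, we find
\be\label{ident}
4\pi(B-\Gamma A)=\left[bu^2\left(u+\tfrac14u^2-\kappa\right)\right]_{r=1}+\int_0^1F\,dr,
\ee
where
\[
F=6gY+3g^2ab+6\kappa gY(1-g/4)-(1+2\kappa)\gamma(g+u)-\kappa bu^2 .
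\]

\emph{(ii) The integrand.} The third term of $F$ is nonnegative, because $g<4$. The first two terms add up to $6g\gamma+3g(a\gamma+bu^3/2)$. Using $g=u+\gamma/b$ and $5-2\kappa>3$, we obtain
\[
F\ge\left[4(1-\kappa)u+3au\right]\gamma+3\gamma^2+\tfrac32bu^4-\kappa bu^2 .
\]
Moreover,
\[
4(u-x)+3au=u^2\left(4b+\frac3{2b}+2b^2+\frac32\right)\ge6u^2,
\]
since $4b+3/(2b)\ge2\sqrt6$. With Eq.~\eqref{xu} and $6u(u-\kappa)\ge-\frac32\kappa^2$, this gives
\begin{align}
F-4x\gamma+\kappa x^2&\ge6u(u-\kappa)\gamma+3\gamma^2+bu^3\left(\tfrac32u-\kappa\right)\nonumber\\
&\ge-\tfrac3{16}\kappa^4-\tfrac1{32}\kappa^4\ge-\tfrac34C^4 .\label{Fb}
\end{align}

Next, $\dot\gamma=2\gamma-bu^2-bg^2\le2\gamma-2x^2$ and $\gamma(1)\ge C^2/2$. Integrating $(\gamma/r^2)'\le-2x^2/r^3$ inwards, with $x=CX$, we get $\gamma\ge C^2\gamma_X$. Lemma~\ref{prof} and Eq.~\eqref{Fb} then show that
\[
\int_0^1F\,dr\ge\tfrac5{14}C^3-\tfrac34C^4 .
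\]

\emph{(iii) The surface term.} At $r=1$ we have $u\ge C+\frac32C^2$ and, by Eq.~\eqref{xu}, $0\le bu^2-C^2\le2Cbu^2$. So the surface term in Eq.~\eqref{ident} is at least
\[
bu^2\left(\tfrac74C^2-\tfrac5{14}C\right)\ge-\tfrac5{14}C^3+\left(\tfrac74-\tfrac57\right)C^4 .
\]
Altogether, $4\pi(B-\Gamma A)\ge\frac27C^4>0$.
\end{proof}

\subsection{Bounding the critical index from above}
For a constant $\Gamma>0$ and a function $w(r)$, define
\be\label{resdef}
\Res[w]=w\left(3-\frac w\Gamma-2g\right)+\frac\mu p\,(w-V)-\dot w .
\ee
The next lemma is the classical completion of the square used in Sturm--Picone theory.

\begin{lemma}\label{ric}
If $w\ge0$ is bounded and locally Lipschitz on $(0,R)$, and $\Res[w]\ge0$, then $\Gc\le\Gamma$.
\end{lemma}

\begin{proof}
We have $r^2\mathcal Q/\mathcal P_1=\mu V/p$, and the dot derivative of $\ln(\mathcal P_1/r)$ is $2g-3-\mu/p$. Hence
\[
\Gamma\mathcal P_1\zeta'^2-\mathcal Q\zeta^2=\Gamma\mathcal P_1\left(\zeta'-\frac{w\zeta}{\Gamma r}\right)^2+\frac{\mathcal P_1\Res[w]}{r^2}\zeta^2+\left(\frac{\mathcal P_1w\zeta^2}{r}\right)' .
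\]
Integrate over intervals exhausting $(0,R)$. The upper boundary term is nonnegative. The lower one tends to zero, since $A<\infty$ implies $\zeta^2=o(r^3)$ by the Cauchy--Schwarz inequality. Thus $\Gamma A\ge B$.
\end{proof}

\begin{proposition}\label{up1}
Every star has $\Gc\le\frac43(1+z_c)$.
\end{proposition}

\begin{proof}
Take $\Gamma=4/(3N_c)$ and $w=4/N$. By $\mu/p\ge a$ and Eqs.~\eqref{b1} and \eqref{b3},
\[
\frac{\Res[w]}w=3\left(1-\frac{N_c}N\right)-g+\frac\mu p\left(1-\frac{NV}4\right)\ge g\,\frac{2b-1}{1+b}+\frac{a(1-b)}2 .
\]
This is nonnegative if $b\ge1/2$. If $b<1/2$, the bound $g<(1+b)/b$ shows that it exceeds $(1-5b+7b^2+b^3)/(4b^2)$, which is positive.
\end{proof}

The best slope requires a finer choice of $w$.

\begin{proposition}\label{up2}
If $z_c\le46/21$, then $\Gc\le\frac43+\frac{38}{63}z_c+\frac13z_c^2$.
\end{proposition}

\begin{proof}
Let $k=\frac{38}{21}+z_c\le4$ and $3\Gamma=4+kz_c$. On $(0,R)$ define
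\[
\ell=1+2q,\qquad j=\frac pq,\qquad \Lambda=\max\left\{5a-\tfrac83\sigma,\,0\right\},\qquad L=\frac\Lambda a .
\]
By Lemma~\ref{buch}, $0<j\le1$ and $0\le L\le1$. We apply Lemma~\ref{ric} to
\be\label{w}
w=w_0+(1-j)\Lambda,\qquad w_0=4+kq+a\ell .
\ee
Write $k=k_1+\theta\sigma$ with $k_1=\frac{38}{21}+q$, and put
\[
\Xi=3\Gamma-w_0=k\theta\sigma-a\ell .
\]
Since $\sigma\ge\frac32a$, we have $\Xi\ge a\left(\frac{19}7\theta-\ell\right)\ge\frac{12}7a$. Substitution of Eqs.~\eqref{d1} and \eqref{d2} in Eq.~\eqref{resdef} gives
\be\label{r0}
\frac{\Res[w_0]}a=U+fT,\qquad U=\frac{w_0\Xi}{a\Gamma}-S,
\ee
where
\begin{align*}
S&=7-2q+10p+k(q-p+pq)-2a(q-p)+ap(2q+p),\\
T&=(k+2a)\frac{1-j}j+k(2+q)-3-2q-a(2q+p).
\end{align*}
From $p\le q$ and $\frac{38}{21}+q+\frac32a\theta\le k\le4$ it follows that
\begin{align}
S&\le7+2q+6p+4pq+3apq,\label{S}\\
T&\ge\tfrac{13}{21}+(1-j)\left(\tfrac{38}{21}+\tfrac72a\right).\label{T}
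\end{align}

\emph{(i) The nonlinear term.} Let $\hat\sigma=\min\{\sigma,\max\{\sigma_0,\frac{15}8a\}\}$, so that $\sigma_0\le\hat\sigma\le\sigma$. We claim that
\be\label{claim}
\frac{w_0\Xi}{\Gamma}\ge3\left(k_1\theta\hat\sigma-a\ell\right).
\ee
Fix $a$ and $q$, and regard $z_c=q+\theta\sigma$, $k$, $\Gamma$, $w_0$, and $\Xi$ as functions of $\sigma\ge\frac32a$. Both $w_0$ and $\Xi$ are positive and increasing, and so is $w_0\Xi/\Gamma=3w_0\Xi/(w_0+\Xi)$. It therefore suffices to treat $\sigma=\hat\sigma$, where $k\le4$ still holds. With $\varrho=a\ell/(\theta\hat\sigma)$ we then have $\Xi=\theta\hat\sigma(k-\varrho)>0$ and
\[
\frac{w_0\Xi}\Gamma=3\Xi-\frac{\Xi^2}\Gamma=3\left(k_1\theta\hat\sigma-a\ell\right)+\frac{(\theta\hat\sigma)^2}{\Gamma}\left[3\Gamma-(k-\varrho)^2\right].
\]
If $\hat\sigma\le\frac{15}8a$, then $\varrho\ge\frac8{15}$ because $\ell\ge\theta$. Otherwise $\hat\sigma=\sigma_0$. Since $\theta(1+\sigma_0)\le\frac{67}{21}<4$, in this case
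\[
\varrho=\frac{2\ell}{3\theta+p\,\theta(1+\sigma_0)}\ge\frac{2+4q}{3+7q}>\frac8{15}.
\]
In both cases, using $3\Gamma=4+k^2-\frac{38}{21}k$,
\[
3\Gamma-(k-\varrho)^2\ge4-\tfrac{26}{35}k-\tfrac{64}{225}>0,
\]
which proves Eq.~\eqref{claim}.

\emph{(ii) Two bounds on $U$.} Define $s$ by $\hat\sigma/a=(3+p)/2+s$. From $\hat\sigma\ge\sigma_0$ and $\hat\sigma\ge\min\{\sigma,\frac{15}8a\}=\frac38(5-L)a$ we get, respectively,
\be\label{s}
s\ge\tfrac34ap\ge0,\qquad s\ge\tfrac38(1-L)-\tfrac12p .
\ee
By Eqs.~\eqref{S} and \eqref{claim}, together with $3apq\le4qs$, $\,k_1\theta=\frac{38}{21}+\frac{59}{21}q+q^2$, and $q\ge p$,
\begin{align*}
U&\ge\tfrac32k_1\theta(3+p)+(3k_1\theta-4q)s-10-8q-6p-4pq\\
&\ge-\tfrac{13}7+\tfrac{38}7s+\tfrac{65}{14}q-\tfrac{23}7p+\tfrac92q^2\\
&\ge-\tfrac{13}7+\tfrac{38}7s+\tfrac{19}{14}p+\tfrac92p^2 .
\end{align*}
The second inequality in Eq.~\eqref{s} and $L\le1$ now give $U\ge-2L+\frac17-\frac{19}{14}p+\frac92p^2$. The quadratic $\frac17-\frac{19}{14}p+\frac92p^2$ has negative discriminant. We conclude that
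\be\label{U}
U\ge-\tfrac{13}7\qquad\text{and}\qquad U\ge-2L .
\ee

\emph{(iii) The correction term.} Put $w_*=(1-j)\Lambda$. Eqs.~\eqref{d1} and \eqref{d2} give $rj'=j(3-f)-\mu(1-j)/q$, and so
\begin{align*}
\Res[w]={}&\Res[w_0]+w_*\left(3-2g-\frac{2w_0+w_*}\Gamma\right)+\mu w_*\left(\frac1p-\frac1q\right)\\
&+j(3-f)\Lambda-(1-j)\dot\Lambda .
\end{align*}
Here $1/p\ge1/q$. Also $2w_0+w_*\le6\Gamma$, because $w_*\le a\le2\Xi$. Hence
\be\label{last}
\frac{\Res[w]}a\ge U+fT+j(3-f)L+(1-j)Z,\qquad Z=-(3+2g)L-\frac{\dot\Lambda}a .
\ee
On the set where $L=0$ we have $\dot\Lambda=0$ almost everywhere, and Eqs.~\eqref{T} and \eqref{U} give $\Res[w]\ge0$. Where $L>0$,
\[
Z=-(3+2a+2ap)L-5(1+2a)(f-1)+\tfrac83(f+p)(1+\sigma).
\]
The right side of Eq.~\eqref{last} is then affine in $f$, so it suffices to examine $f=0$ and $f=3$. Recall that $\frac83\sigma\ge4a$ and $L\le1$.

For $f=0$ we have $Z\ge5-3L\ge2L$. The right side of Eq.~\eqref{last} is at least $-2L+3jL+2(1-j)L\ge0$.

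For $f=3$ we have $Z\ge-5-10a$. The right side of Eq.~\eqref{last} is at least
\[
-\tfrac{13}7+\tfrac{13}7+(1-j)\left(\tfrac{38}7+\tfrac{21}2a-5-10a\right)\ge0 .
\]
Thus $\Res[w]\ge0$, and Lemma~\ref{ric} applies.
\end{proof}

\section{Results, Comparisons, and Discussion}
\label{res}

\subsection{Arbitrary equations of state}

\begin{theorem}\label{main}
Every star satisfies $\Gamma_-<\Gc\le\Gamma_+$, where
\be\label{pm}
\Gamma_-=\frac43+\frac{19}{21}\frac MR,\qquad \Gamma_+=\frac43+\min\left\{\frac{38}{63}z_c+\frac13z_c^2,\ \frac43z_c\right\}.
\ee
The constant $19/21$ cannot be raised and $38/63$ cannot be lowered, whatever terms of second order are added. If the adiabatic index obeys $0<\Gamma_{\min}\le\Gamma(r)\le\Gamma_{\max}$, then
\begin{align}
\omega_0^2&\ge\left(\frac{\Gamma_{\min}}{\Gamma_+}-1\right)\frac{4M}{(1+z_c)^2R^3}&&\text{when }\Gamma_{\min}\ge\Gamma_+,\label{st}\\
\omega_0^2&<-\left(1-\frac{\Gamma_{\max}}{\Gamma_-}\right)\frac{4M}{(1+z_c)^2R^3}&&\text{when }\Gamma_{\max}\le\Gamma_- .\label{unst}
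\end{align}
\end{theorem}

\begin{proof}
The two expressions in the minimum cross at $z_c=46/21$, so the bounds on $\Gc$ follow from Propositions~\ref{low}--\ref{up2}. A homogeneous star has $N_c=[3b(R)-1]/2$, i.e. $z_c=\frac32M/R+O(M^2/R^2)$. For these stars $\Gamma_-$ and $\Gamma_+$ agree to first order, which proves that both constants are best possible.

If $\Gamma_{\min}\ge\Gamma_+$, the quotient \eqref{ray} is at least $(\Gamma_{\min}/\Gamma_+-1)B/J$ for every $\zeta$. If $\Gamma_{\max}\le\Gamma_-$, it is less than $(\Gamma_{\max}/\Gamma_--1)B/J$ for the $\zeta$ of Proposition~\ref{low}. Eq.~\eqref{BJ} completes the proof.
\end{proof}

In particular, a star with $\Gamma\le4/3$ throughout is unstable at any field strength. In the Newtonian limit, Eq.~\eqref{st} reduces to the classical bound $\omega_0^2\ge(3\Gamma_{\min}-4)M/R^3$, which is attained by the homogeneous sphere with constant $\Gamma$.

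\subsection{The four polytropic models}
\label{four}
Consider any model of Sec.~\ref{models} with finite radius, and let $\alpha=P_c/E_c$. For $E=\rho+nP$ we have $dE/d\rho=(E+P)/\rho$, and hence $[(E+P)/P]\,dP/dE=\Gamma_n$ identically (cf. \citep{T65}). Models II and IV are therefore the same eigenvalue problem. The differences between them listed in \citep{GK14} cannot arise from their definitions.

In Model I, $\Gamma=\Gamma_n(1+P/E)$ lies between $\Gamma_n$ and $(1+\alpha)\Gamma_n$. Theorem~\ref{main} thus has the following consequences.
\begin{enumerate}
\item For $n<3$, each of Models I--IV is stable, and obeys Eq.~\eqref{st} with $\Gamma_{\min}=\Gamma_n$, whenever
\[
z_c<z_*(n)=\sqrt{\left(\frac{19}{21}\right)^2+\frac3n-1}-\frac{19}{21}.
\]
\item Models II--IV are unstable whenever $M/R\ge C_*(n)=7(3-n)/(19n)$. For $n\ge3$ this covers every central density.
\item Model I is unstable whenever $(1+\alpha)\Gamma_n\le\Gamma_-$.
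\end{enumerate}
Table~\ref{tab} evaluates these thresholds. Stability can even be certified without solving Eqs.~\eqref{ov}. Indeed, $h=N(R)/N_c$ equals $(1+\alpha)^{n+1}$ in Models I and III, and $1+(n+1)P_c/\rho_c$ in Models II and IV. Eq.~\eqref{b1} at $r=R$ gives $1/b(R)\le3-2/h$, i.e. $z_c\le3(h-1)$.

\begin{table}
\caption{Sufficient conditions for stability ($z_c<z_*$, rounded down; Models I--IV) and for instability ($M/R\ge C_*$; Models II--IV). For $n=1$ the second condition is never met, since $M/R<4/9$.\label{tab}}
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
$n$ & 1.0 & 1.5 & 2.0 & 2.5\\
\hline
$z_*$ & 0.774 & 0.443 & 0.243 & 0.104\\
$C_*$ & 14/19 & 7/19 & 7/38 & 7/95\\
\hline
\end{tabular}
\end{center}
\end{table}

As a comparison, take the nearly marginal Model IV star of \citep{GK14} with $n=2$ and $\nu_0=97$~Hz, for which $\Gc\simeq1.5$. Its tabulated values in polytropic units are $\rho_c=4.942\times10^{-3}$, $M=0.5159$, and $R=6.988$. They give $z_c\simeq0.312$, and Theorem~\ref{main} yields $1.40<\Gc<1.56$.

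The effect of a variable index can be bounded for all modes at once.

\begin{proposition}\label{cmp}
For the same $n$, $K$, and $E_c$, and for every $i\ge0$,
\be\label{c1}
0\le\omega_i^2(\mathrm I)-\omega_i^2(\mathrm{III})\le\alpha\,\omega_i^2(\mathrm{III})+\frac{16\pi}3P_c .
\ee
If $\Gamma_n>\Gamma_+$, then also
\be\label{c2}
1\le\frac{\omega_i^2(\mathrm I)}{\omega_i^2(\mathrm{III})}\le1+\frac{\alpha\,\Gamma_n}{\Gamma_n-\Gamma_+}.
\ee
\end{proposition}

\begin{proof}
The two models share $A$, $B$, and $J$. The numerator in Eq.~\eqref{ray} is $\Gamma_nA-B$ for Model III, and that of Model I exceeds it by an amount between $0$ and $\alpha\Gamma_nA$. By Eq.~\eqref{BJ}, $\Gamma_nA\le(\Gamma_nA-B)+\frac{16\pi}3E_cJ$. By Theorem~\ref{main}, $(\Gamma_n-\Gamma_+)A\le\Gamma_nA-B$. Both claims follow from the min-max principle.
\end{proof}

For this pair of models, Proposition~\ref{cmp} accounts for the pattern observed in \citep{GK14}. The bound \eqref{c1} on the relative shift of $\omega_i^2$ decreases to $\alpha$ for high overtones. The bound \eqref{c2} includes the fundamental mode, and grows as the guaranteed margin of stability $\Gamma_n-\Gamma_+$ shrinks.

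\subsection{The central ratio of pressure to density}
It is conjectured in \citep{M17} (Eq.~(56)) that the homogeneous star gives the least critical index at fixed $P_c/E_c$, in the form $\Gc\ge4/3+1.8734\,P_c/E_c$. No positive coefficient works, so $P_c/E_c$ cannot replace $M/R$ in Theorem~\ref{main}.

\begin{proposition}\label{counter}
The infimum of $(\Gc-4/3)/(P_c/E_c)$ over all stars is zero. It is approached by two-layer stars with arbitrarily small $P_c/E_c$.
\end{proposition}

\begin{proof}
Fix $H>1$. Let $R=H^3$ and $m=\tau\left(\min\{r^3,1\}+H^{-7}r^3\right)$, with $\tau>0$ small. Then $E$ is a positive, nonincreasing step function, and $f$ and $x_1=x/\tau$ do not depend on $\tau$. Integrating Eq.~\eqref{ov} inwards from $P(R)=0$ gives a star with
\[
4\pi r^2P=\tau^2y_1\left[1+O(\tau)\right],\qquad y_1=r^2\int_r^Rfx_1^2\,t^{-3}dt,
\]
uniformly in $r$. Put $p_1=y_1/x_1$ and $\Theta=fx_1^2/y_1$. Then $(ry_1)'=(3-\Theta)y_1$, and so $\int_0^Rfx_1^2dr=3\int_0^Ry_1dr$. Define $w_1$ by
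\[
r\,y_1w_1=\int_0^ry_1\left[9\delta-8x_1-\Theta(2p_1+x_1)-(1+\Theta)/H\right]dt,
\]
where $\delta$ makes the integral vanish at $r=R$, i.e.
\[
\delta=\frac{\int_0^R\left[(8+2f)x_1y_1+fx_1^3\right]dr}{3\int_0^Rfx_1^2\,dr}+\frac4{9H}.
\]
The function $w_1$ is bounded, because $y_1$ is comparable to $r^2$ near the center and to $R-r$ near the surface. For $\Gamma=\frac43+\tau\delta$ and $w=4+\tau w_1$, Eq.~\eqref{resdef} gives
\begin{align*}
\Res[w]/\tau&=9\delta-3w_1-8x_1+\Theta(w_1-2p_1-x_1)-\dot w_1+(1+\Theta)\,O(\tau)\\
&=(1+\Theta)\left[1/H+O(\tau)\right].
\end{align*}
By Lemma~\ref{ric}, $\Gc\le\frac43+\tau\delta$ for small $\tau$.

The nonincreasing function $\bar x=\min\{1,1/r\}+1/H$ satisfies $x_1\le\bar x$, and hence $y_1\le\frac32\bar x^2$. Also $\int_0^R\bar x^3dr\le10$ and $\int_0^Rfx_1^2dr\ge\frac35H$. Therefore
\[
\delta\le\frac{240}{9H/5}+\frac4{9H}<\frac{134}H .
\]
In the core, $-P'\ge\tau E_c\,r$, so that $P_c/E_c\ge\tau/2$. The ratio in question is thus less than $268/H$, and it is positive by Theorem~\ref{main}. Let $H\to\infty$.
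\end{proof}

For homogeneous stars the same ratio tends to $38/21$ as $P_c/E_c\to0$ \citep{CH64}, so they are not the minimizers.

In summary, the compactness bounds the critical index from below and the central redshift bounds it from above, for any EOS, and the homogeneous star attains both bounds to first order. We do not claim that the term $z_c^2/3$ or the strong-field slope $4/3$ is optimal. Whether the homogeneous star is exactly extremal at each finite $M/R$, or at each finite $z_c$, is not decided here.

\end{document}
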